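\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\VN}{V\~u~Ng\d{o}c}

\title{Moment polygons of semi-toric systems\\ from reduced areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  By a theorem of \VN, the image of a semi-toric momentum map $(J,H)$
  on a symplectic 4-manifold can be straightened into a rational convex
  polygon. We give a short proof in which the straightening map is
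  explicit: its second component is the reduced area of a sublevel set
  of $H$, plus a convex piecewise linear function of $J$. Nothing is
  used about focus-focus singularities beyond their Hessians. The
  monodromy and the Duistermaat-Heckman formula come out of the proof.
\end{abstract}

\noindent\textbf{Keywords:} moment polygon, semi-toric system, circle
action, symplectic reduction, monodromy, Duistermaat-Heckman function.

\noindent\textbf{Math. Class.:} 53D20, 37J35, 53D05.

\section{Introduction}

When a torus acts in a Hamiltonian way on a compact connected
symplectic manifold, the momentum map has connected fibres and its image
is a convex polytope~\cite{atiyah,guillemin-sternberg}. The integrable
systems of mechanics seldom come from a torus action, but many of them
have a circular symmetry. In~\cite{san-polytope} \VN{} considered
\emph{semi-toric} systems $\Phi=(J,H)$ on a 4-manifold: $J$ is a proper
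momentum map for a circle action, and $\Phi$ may have focus-focus
singularities besides the elliptic ones of toric geometry. Focus-focus
points create monodromy and so rule out global action variables. The
main result of~\cite{san-polytope}, its Theorem~3.8, says that a convex
polygon survives all the same. This polygon later became one of the
invariants in the classification of semi-toric
systems~\cite{pelayo-san}.

\begin{theo*}[\VN; theorem~\ref{theo:polygon}]
  Cut $B=\Phi(M)$ vertically from each focus-focus value, upwards or
  downwards at will. There is a homeomorphism $f(x,y)=(x,F(x,y))$ from
  $B$ onto a rational convex polygon which gives action variables away
  from the cuts, and whose differential jumps across each cut by a
  shear that counts focus-focus points. With the orientation fixed, $f$
  is unique up to integral shears and vertical translations.
\end{theo*}

The original proof continues local action variables to the complement of
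the cuts. It then needs the monodromy theorem for focus-focus
fibres~\cite{zung-focus} to cross the cuts, and the logarithmic
asymptotics of the action~\cite{san-semi-global} to reach the
focus-focus values; these asymptotics rest on the smooth focus-focus
normal form. An isotopy argument handles values lying on the same
vertical, and convexity is checked vertex by vertex. The later
treatments that we know of, by Pelayo, Ratiu and \VN~\cite{prv-affine},
Sepe and \VN~\cite{sepe-san}, and Hohloch, Sabatini, Sepe and
Symington~\cite{hsss}, also obtain $f$ by developing the affine
structure; the last one replaces the isotopy argument.

Here we write $f$ down at the outset. Let $2\pi A(x,y)$ be the area of
$\{H\leq y\}$ in the reduced space $J^{-1}(x)/S^1$, and let
$2\pi\rho(x)$ be the total area. Give each non-extremal fixed point $p$
of the circle action the mass $e_p=1/|m_1m_2|$, where $m_1,m_2$ are its
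weights. Give it also a sign $\epsilon_p$, negative if $\Phi(p)$ lies on
the bottom of $B$ or carries a downward cut, and positive otherwise.
Then
\[
F(x,y)=A(x,y)+\beta(x),\qquad\text{where}\quad
\beta''=\sum_{\epsilon_p=-1}e_p\,\delta_{J(p)}.
\]
The polygon lies between the graphs of $\beta$ and $\beta+\rho$, and it
is convex because $\rho''=-\sum_p e_p\delta_{J(p)}$. A single
one-variable integral (lemma~\ref{lemm:kink}) gives the jumps of both
$\rho'$ and $df$, however the focus-focus values are placed. Continuity
at these values holds because $A$ is monotone in $y$. Thus the monodromy
theorem, the focus-focus normal form and the asymptotics of the action
all disappear, and we need not even know what a focus-focus fibre looks
like. We quote only the classical facts of theorem~\ref{theo:classical},
which the original proof uses as well. The description of $B$ and the
connectedness of the fibres are proved here too.

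Several of the ideas have a history. The closest one is due to
Zung~\cite{zung-another}, who derived the monodromy of a focus-focus
fibre from the Duistermaat-Heckman formula, after compactifying a
neighbourhood of the fibre by surgery; see~\cite{mbe} for a topological
counterpart. Lemma~\ref{lemm:kink} is the simplest case of the
wall-crossing formula~\cite{duist-heckman,gls}, with a cut-off function
inserted. Reading an action as a reduced area is classical and serves in
explicit computations~\cite{ahp}; Pelayo and
\VN~\cite[Section~5]{pelayo-san} observed, once the polygon was
available, that the height of a focus-focus value in it is such an area.
Karshon~\cite{karshon} builds polygons for circle actions that extend to
toric ones by sharing the fixed points between two sides. What we add is
that the area function can serve as the definition of $f$, and that the
whole theorem then follows directly.

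\section{Semi-toric momentum maps}

Throughout, $(M,\omega)$ is a connected symplectic 4-manifold, not
necessarily compact, and $S^1=\RM/2\pi\ZM$.

\begin{defi}
  An integrable system $\Phi=(J,H):M\to\RM^2$ is \textbf{semi-toric} if
  $J$ is a proper momentum map for an effective $S^1$ action, and every
  critical point of $\Phi$ is non-degenerate with no hyperbolic block.
\end{defi}
(In~\cite{san-polytope} a preliminary change of coordinates on the image
is allowed; the theorems there are stated after it has been made.) A
critical point is thus transversally elliptic, of rank one, or else
elliptic-elliptic or focus-focus, of rank zero. The last case means
that, in suitable linear symplectic coordinates, the Hessians of $J$ and
$H$ span the same plane as
\[
q_1=u_1\xi_2-u_2\xi_1\quad\text{and}\quad q_2=u_1\xi_1+u_2\xi_2.
\]
The image of a focus-focus point is called a \emph{node}. We write
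$B=\Phi(M)$, $B_r$ for the set of regular values in $B$, and $I$ for the
interior of the closed interval $J(M)$.

\begin{theo}[classical]\label{theo:classical}~
  \begin{enumerate}
  \item[(a)] \textup{\cite{atiyah,guillemin-sternberg,lmtw}} The level
    sets of a proper momentum map $J$ for an $S^1$ action on $M$ are
    connected. Near a fixed point $p$ there are symplectic coordinates
    $(z_1,z_2)\in\CM^2$ in which
    $J=J(p)+\frac12(m_1|z_1|^2+m_2|z_2|^2)$, with integer weights
    $m_1,m_2$.
  \item[(b)] \textup{\cite[Lemma~2.1]{atiyah}} On a compact connected
    manifold, a Morse-Bott function with no critical manifold of index
    or coindex $1$ has connected level sets.
  \item[(c)] \textup{(Action-angle variables, regular and
      elliptic~\cite{duistermaat,eliasson,miranda-zung}.)} Near a
    regular, transversally elliptic or elliptic-elliptic point there is
    a local diffeomorphism $g$ of $\RM^2$ such that $g\circ\Phi$ is
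    symplectically equivalent to
    $\mu=(\mu_1,\mu_2):N_1\times N_2\to\RM^2$ near a point of
    $\mu^{-1}(0)$. Here each $(N_j,\mu_j)$ is either $T^*S^1$ with its
    fibre coordinate, or $(\CM,\frac12|z|^2)$. If the orbit of the point
    under the joint flow is compact, the equivalence can be chosen
    between neighbourhoods of this orbit and of $\mu^{-1}(0)$.
  \end{enumerate}
\end{theo}
By (c), away from focus-focus points each fibre of $\Phi$ is locally a
submanifold of dimension at most $2$, in which the orbits are open.

Let $P$ be the set of fixed points of the $S^1$ action in $J^{-1}(I)$.

\begin{lemm}\label{lemm:fixed}~
  \begin{enumerate}
  \item The map $J:M\to J(M)$ is open. A bounded interval contains
    finitely many of its critical values, and finitely many points of
    $P$ lie over it.
  \item Each $p\in P$ has $d\Phi(p)=0$ and weights of opposite signs. We
    put $e_p:=1/|m_1m_2|$.
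  \item A focus-focus point $p$ belongs to $P$ and has $e_p=1$. It is
    not an extremum of $H$ on its level set of $J$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  Suppose that both weights at a fixed point $p$ are $\geq0$. By the
  local formula in (a), the component of the fixed set through $p$
  consists of local minima of $J$ and is open and closed in its level
  set. So it is the whole level set. Then $\{J<J(p)\}$ is open and
  closed in $M$, hence empty. The same goes for weights $\leq0$. Thus
  local extrema of $J$ are global, which makes $J$ open onto its image,
  and the points of $P$ have weights of opposite signs. They are
  therefore isolated fixed points, so the flow of $H$ fixes them and
  $dH$ vanishes there. By properness, only finitely many components of
  the fixed set lie over a bounded interval. This proves 1 and 2.

  At a focus-focus point, take the coordinates of (a) and change them
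  linearly so that $J-J(p)=sq_1+tq_2$. Periodicity forces $t=0$. Now
  $q_1$ is indefinite and generates an $S^1$ action which is free off
  the origin. So $s=\pm1$ by effectiveness, and the weights are $1$ and
  $-1$. On the cone $q_1=0$ we have $H-H(p)=\gamma q_2+O(|(u,\xi)|^3)$
  with $\gamma\neq0$, and this takes opposite signs on the planes
  $\xi=u$ and $\xi=-u$ near the origin.
\end{proof}

\begin{theo}\label{theo:image}
  Let $H^-(x)$ and $H^+(x)$ be the minimum and the maximum of $H$ on
  $J^{-1}(x)$.
  \begin{enumerate}
  \item $H^\pm$ are continuous on $J(M)$, $H^-<H^+$ on $I$, and $B$ is
    the region between their graphs. The nodes form a locally finite set
    and lie in the interior of $B$.
  \item Every fibre of $\Phi$ is connected.
  \end{enumerate}
\end{theo}
\begin{proof}
  1. The functions $H^\pm$ are continuous because $J$ is proper and open
  onto its image, and $H(J^{-1}(x))$ is an interval by (a). For $x\in I$
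  the level $J^{-1}(x)$ has dimension $3$, so it is not a single fibre.
  The claim about nodes follows from lemma~\ref{lemm:fixed}.

  2. For a regular value $x$ of $J$ we argue as in~\cite{san-polytope}.
  The critical points of $H$ on the 3-manifold $J^{-1}(x)$ are
  transversally elliptic, that is, they form Morse-Bott circles of index
  $0$ or $2$. By (b), the fibres of $\Phi$ in this level are connected.

  Suppose now that some fibre $\Phi^{-1}(x_0,y_0)$ is covered by two
  disjoint open sets $U_1,U_2$, both of which meet it. By properness
  there is $\delta>0$ such that $U_1\cup U_2$ contains
  $Z_x:=\{J=x,\ |H-y_0|\leq\delta\}$ for all $x$ near $x_0$. By openness
  of $J$, the set $Z_x$ meets both $U_1$ and $U_2$ for all $x\in J(M)$
  near $x_0$. But if $x$ is a regular value, $H$ maps the compact set
  $Z_x$ onto an interval with connected fibres, so $Z_x$ is connected.
  This is a contradiction.
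\end{proof}
\begin{rema}
  Other ways of reaching the singular fibres are given
  in~\cite{prv-fibres}, through local connectedness of $B_r$, and
  in~\cite{sepe-tolman}, through smooth structures on the singular
  reduced spaces.
\end{rema}

\begin{prop}\label{prop:action}
  Let $c\in B$ not be a node. Then $c$ is a critical value if and only
  if $c\in\partial B$. Near $c$ there is a smooth function $a(x,y)$ with
  $\partial_ya>0$ such that $(J,a\circ\Phi)$ generates an effective
  $\T^2$ action. It is unique up to adding $nx+b$, with $n\in\ZM$ and
  $b\in\RM$. If $c$ is on the graph of $H^\pm$, then $a(x,H^\pm(x))$ is
  piecewise linear with rational slopes, and affine near regular values
  of $J$.
\end{prop}
We call $a$ a \emph{local action}. The charts $(x,a)$ define the
integral affine structure of $B_r$.
\begin{proof}
  The fibre over $c$ is connected and its orbits are open, so it is one
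  compact orbit. By properness, the model (c) describes the whole
  preimage of a neighbourhood of $c$. Hence $g$ identifies $B$ near $c$
  with a plane, a half-plane or a quadrant near $0$. Critical values
  correspond to the boundary, and a corner to a point of rank zero.

  Write $J=h\circ\mu$. On a regular torus the flow of $J$ is a
  translation with velocity $dh$, so $dh$ is an integer vector, and is
  therefore constant. It is primitive, since otherwise a non-trivial
  element of $S^1$ would fix an open set, hence all of $M$. Completing
  it to a basis of $\ZM^2$ with the appropriate orientation gives $a$;
  the second basis vector is unique up to integer multiples of the
  first. The chart $(x,a)$ differs from $g$ by an integral affine map,
  so it sends $\partial B$ into lines of rational direction.
\end{proof}

\section{Moment polygons from reduced areas}

\paragraph{The area function. ---}
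The derivative $\tau:=\partial_ya$ does not depend on the local action.
It is a smooth positive function on $B$ minus the nodes. For $(x,y)\in B$
put
\[
A(x,y):=\int_{H^-(x)}^y\tau(x,t)\,dt,\qquad \rho(x):=A(x,H^+(x)).
\]
Let $\lambda=\omega^2/8\pi^2$. For $x\in I$, let $\nu_x$ be the measure
$|\lambda/dJ|$ on the 3-manifold $J^{-1}(x)\setminus P$. In action-angle
coordinates $|\lambda|=dJ\,da\,d\theta_1d\theta_2/4\pi^2$, so $H$ pushes
$\nu_x$ forward to $\tau(x,y)\,dy$ over the regular values of $\Phi$.
The level $J^{-1}(x)$ contains finitely many critical fibres, and they
have measure zero. Hence
\begin{equation}\label{equ:area}
  A(x,y)=\nu_x\{H\leq y\}\qquad(x\in I).
\end{equation}
In particular $\rho$ is the Duistermaat-Heckman function:
$J_*|\lambda|=\rho(x)\,dx$. The next lemma, applied to $u=1$, shows that
$A$ is finite even on the verticals through nodes. We write
$t_+=\max(t,0)$.

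\begin{lemm}\label{lemm:kink}
  Let $x_0\in I$ and $P_0=P\cap J^{-1}(x_0)$. If $u\in C^\infty(M)$ is
  constant near each point of $P_0$, then
  \[
  x\longmapsto\int u\,d\nu_x+(x-x_0)_+\sum_{p\in P_0}e_p\,u(p)
  \]
  is finite and smooth near $x_0$.
\end{lemm}
\begin{proof}
  Near $p\in P_0$ use the coordinates of (a) with $m_1>0>m_2$, and set
  $r=m_1|z_1|^2/2$, $s=-m_2|z_2|^2/2$ and $\theta_j=\arg z_j$. Then
  \[
  J=x_0+r-s,\qquad |\lambda|=e_p\,dr\,ds\,d\theta_1d\theta_2/4\pi^2,
  \qquad r,s\geq0.
  \]
  Take a small $\delta>0$ and a smooth function $\psi$ equal to $1$ near
  $0$ and to $0$ on $[\delta,\infty)$. On $\{|J-x_0|<\delta\}$ the
  function $u_p=\psi(r)$ is supported in $\{r\leq\delta,\
  s\leq2\delta\}$, so it extends smoothly by zero outside the chart. On
  the level $J=x$, the constraints $r,s\geq0$ read $r\geq(x-x_0)_+$.
  Hence, for $x$ near $x_0$,
  \[
  \int u_p\,d\nu_x=e_p\int_{(x-x_0)_+}^\infty\psi(r)\,dr
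  =\text{const}-e_p\,(x-x_0)_+.
  \]
  The remainder $u-\sum u(p)u_p$ vanishes near $P_0$. Over a
  neighbourhood of $x_0$, the proper map $J$ has no critical point on
  its support, so its integral against $\nu_x$ is smooth in $x$.
\end{proof}

\paragraph{The cuts. ---}
Let $c_i=(x_i,y_i)$ be the nodes, $m_f$ their number, and $k_i$ the
number of focus-focus points over $c_i$. We do not need to know yet that
$m_f$ is finite, since all sums below are locally finite. Given signs
$\vec\epsilon=(\epsilon_i)\in\{-1,+1\}^{m_f}$, define the cuts and the
multiplicity of a point $c\in B$ by
\[
\ell_i:=\{(x_i,y)\in B:\ \epsilon_i(y-y_i)\geq0\},\qquad
k(c):=\sum_{i:\ c\in\ell_i}\epsilon_ik_i.
\]
Along a vertical, $k$ is constant between nodes and increases by $k_i$
as one passes $c_i$ going up. Let $\ell^{\vec\epsilon}$ consist of the
nodes and the points where $k\neq0$. Finally let
$T=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and let
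$\mathcal{T}$ be the group of maps $(x,y)\mapsto(x,y+nx+b)$ with
$n\in\ZM$ and $b\in\RM$.

\begin{theo}\label{theo:polygon}
  For every $\vec\epsilon$ there is an orientation preserving
  homeomorphism $f:B\to f(B)\subset\RM^2$ with the following properties.
  \begin{enumerate}
  \item On $B\setminus\ell^{\vec\epsilon}$, $f$ is a diffeomorphism onto
    its image.
  \item On $B_r\setminus\ell^{\vec\epsilon}$, $f$ carries the integral
    affine structure of $B_r$ to the standard one of $\RM^2$.
  \item $f$ has the form $f(x,y)=(x,F(x,y))$.
  \item The restriction of $f$ to $B_r\setminus\ell^{\vec\epsilon}$ has
    a smooth multi-valued extension to $B_r$, and at each
    $c=(x_0,y_0)\in\ell^{\vec\epsilon}\cap B_r$,
    \[
    \lim_{\substack{(x,y)\to c\\x<x_0}}df(x,y)
    =T^{k(c)}\lim_{\substack{(x,y)\to c\\x>x_0}}df(x,y).
    \]
  \item $f(B)$ is a closed convex polygon whose edges have rational
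    directions.
  \end{enumerate}
  Two such maps differ by left composition with an element of
  $\mathcal{T}$.
\end{theo}
\begin{proof}
  We define $F$, and then show that near any point $c=(x_0,y_0)$ of $B$
  other than a node,
  \begin{equation}\label{equ:local}
    F(x,y)=a(x,y)-k(c)\,(x-x_0)_+\quad\text{for some local action }a.
  \end{equation}

  \medskip\noindent\textbf{1.--- Definition of $F$.}
  We give a sign $\epsilon_p$ to each $p\in P$. A focus-focus point over
  $c_i$ gets $\epsilon_i$. An elliptic-elliptic point is isolated in its
  fibre, hence is the whole fibre, so its image lies on $\partial B$. It
  gets $+1$ on the graph of $H^+$ and $-1$ on the graph of $H^-$. Put
  \begin{equation}\label{equ:F}
    F(x,y):=A(x,y)+\beta(x),\qquad
    \beta''=\sum_{\epsilon_p=-1}e_p\,\delta_{J(p)},
  \end{equation}
  with $\beta$ continuous and piecewise linear on $J(M)$. This
  determines $\beta$ up to an affine function. To fix it, choose a
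  regular value $x_*\in I$ of $J$ and a local action $a_*$ at
  $c_*=(x_*,H^-(x_*))$, and require $\beta(x)=a_*(x,H^-(x))$ near $x_*$.
  Proposition~\ref{prop:action} allows this.

  \medskip\noindent\textbf{2.--- The jumps.}
  Let $B'$ be the part of $B$ over $I$ with the nodes removed; it is
  connected by theorem~\ref{theo:image}. Take $c=(x_0,y_0)\in B'$ and a
  local action $a$ at $c$. Since $\partial_yF=\tau=\partial_ya$, the
  difference $w=F-a$ depends only on $x$ near $c$. We claim that
  \begin{equation}\label{equ:w}
    w(x)+k(c)\,(x-x_0)_+\quad\text{is smooth near }x_0.
  \end{equation}
  A small vertical displacement of $c$ changes neither $w$ nor $k(c)$,
  so we may assume $c\in B_r$. Let $\chi(y)$ be a smooth function which
  drops from $1$ to $0$ within a small interval around $y_0$.
  By~\eqref{equ:area} and Fubini's theorem,
  \[
  \int\chi(H)\,d\nu_x=-\int\chi'(y)A(x,y)\,dy
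  =w(x)-\beta(x)-\int\chi'(y)a(x,y)\,dy.
  \]
  The last integral is smooth in $x$. By lemma~\ref{lemm:kink} with
  $u=\chi(H)$, and by~\eqref{equ:F}, $w$ is therefore a smooth function
  plus $(x-x_0)_+$ times
  \[
  \sum_{p\in P_0,\ \epsilon_p=-1}e_p\;-\sum_{p\in P_0,\ H(p)<y_0}e_p.
  \]
  A point $p$ contributes to this difference only if it is above $c$
  with $\epsilon_p=-1$, or below $c$ with $\epsilon_p=+1$. These are
  exactly the focus-focus points whose cut contains $c$, and each
  contributes $-\epsilon_p$. The total is $-k(c)$, as claimed.

  \medskip\noindent\textbf{3.--- Integrality.}
  As $k(c)$ is an integer, the two one-sided derivatives of $w$ at $x_0$
  have the same class $\sigma(c)\in\RM/\ZM$, and this class does not
  depend on $a$. By~\eqref{equ:w}, $\sigma:B'\to\RM/\ZM$ is continuous
  and locally independent of $y$. Over a regular value of $J$ it can be
  computed at the bottom of $B$, where $w(x)=\beta(x)-a(x,H^-(x))$; so
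  it lies in $\QM/\ZM$. On each of the countably many other verticals it
  takes finitely many values. A continuous map from a connected space to
  $\RM/\ZM$ with countable image is constant, so $\sigma=\sigma(c_*)=0$.
  Hence the smooth function in~\eqref{equ:w} has integer derivative. It
  is thus of the form $nx+b$ and can be absorbed into $a$. This
  proves~\eqref{equ:local} on $B'$.

  Over a neighbourhood of an endpoint $x_0$ of $J(M)$ there is no node,
  so $\tau$ and $F$ are continuous there. The function $w=F-a$ has the
  form $nx+b$ for $x\neq x_0$, hence also at $x_0$.
  So~\eqref{equ:local} holds over the endpoints too.

  \medskip\noindent\textbf{4.--- Properties 1 to 4.}
  Let $f(x,y)=(x,F(x,y))$. By~\eqref{equ:local}, $F$ is continuous away
  from the nodes. For small $\delta>0$ and $(x,y)$ close to a node
  $c_i$,
  \[
  F(x,y_i-\delta)\leq F(x,y)\leq F(x,y_i+\delta).
  \]
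  As $x\to x_i$ the bounds tend to $F(x_i,y_i\pm\delta)$, and these tend
  to $F(c_i)$ as $\delta\to0$ because $\tau(x_i,\cdot)$ is integrable.
  So $f$ is continuous. It is injective since $\tau>0$, and proper since
  $J$ is, hence a homeomorphism onto a closed set.

  Properties 1, 2, 3 and the jump formula are read
  off~\eqref{equ:local}. So is the fact that, from either side of a cut,
  $f$ continues across it as an affine chart. Continuation around $c_i$
  adds $\pm k_i(x-x_i)$ to $F$, and $k(c)$ is a signed sum of the $k_i$
  on the vertical through $c$. So the two sides are branches of one
  multi-valued map.

  \medskip\noindent\textbf{5.--- The polygon.}
  By construction,
  \begin{equation}\label{equ:polygon}
    f(B)=\{(x,y):\ x\in J(M),\ \beta(x)\leq y\leq\beta(x)+\rho(x)\}.
  \end{equation}
  The two bounds are $F(x,H^\pm(x))$, so they are piecewise linear with
  rational slopes by~\eqref{equ:local} and
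  proposition~\ref{prop:action}. Lemma~\ref{lemm:kink} with $u=1$ now
  gives, on $I$,
  \begin{equation}\label{equ:rho}
    \rho''=-\sum_{p\in P}e_p\,\delta_{J(p)},\qquad\text{whence}\qquad
    (\beta+\rho)''=-\sum_{\epsilon_p=+1}e_p\,\delta_{J(p)}.
  \end{equation}
  Thus $\beta$ is convex and $\beta+\rho$ is concave, which proves
  property 5.

  \medskip\noindent\textbf{6.--- Uniqueness.}
  Let $(x,\tilde F)$ be another solution. On
  $B_r\setminus\ell^{\vec\epsilon}$ both $F$ and $\tilde F$ are local
  actions, so $\tilde F-F$ is locally of the form $nx+b$. Across a cut,
  $n$ does not change by property 4, and then neither does $b$, by
  continuity. Since $B_r$ is connected and dense in $B$, we get
  $\tilde F-F=nx+b$ everywhere.
\end{proof}

\begin{rema}
  Our statement spells out two conventions that are needed
  in~\cite[Theorem~3.8]{san-polytope}. First, a node stays in
  $\ell^{\vec\epsilon}$ even if its multiplicity cancels: $k$ is
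  non-zero just above or just below it, so no $f$ with property 4 is
  smooth there. Secondly, we fix the orientation. When $m_f=0$,
  uniqueness would otherwise fail, because $(x,-F)$ is also a solution.
  When $m_f>0$ the orientation is forced by the other properties.
  Indeed, if $(x,\tilde F)$ reversed it, $\tilde F+F$ would be a
  function of $x$ alone whose slope jumps by $-2k(c)$ at every
  $c\in B_r$; but $k$ takes different values on the two sides of a node.
\end{rema}

\section{The group of polygons and the Duistermaat-Heckman function}

The other results announced in the introduction of~\cite{san-polytope}
can be read from the same formulas. The first one describes how
$(\ZM/2\ZM)^{m_f}$ acts on the polygons by reversing cuts.

\begin{prop}
  Up to a term $nx+b$ with $n\in\ZM$, the functions attached to two
  choices of signs are related by
  \[
  F_{\vec\epsilon\,'}-F_{\vec\epsilon}
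  =\sum_i\frac{\epsilon_i-\epsilon_i'}{2}\,k_i\,(x-x_i)_+.
  \]
\end{prop}
\begin{proof}
  The sum is finite by corollary~\ref{coro:finite} below. Only $\beta$
  depends on the signs in~\eqref{equ:F}. So both sides are functions of
  $x$ with the same second derivative, and both have an integer slope at
  $x_*$.
\end{proof}

\begin{theo}
  Let $\alpha^+(x)$ and $\alpha^-(x)$ be the slopes of the upper and
  lower boundaries of $f(B)$. Then $\rho'=\alpha^+-\alpha^-$, and for
  $x\in I$,
  \[
  \rho'(x+0)-\rho'(x-0)=-\sum_{i:\ x_i=x}k_i-e^+-e^-.
  \]
  Here $e^\pm=-1/(m_1m_2)$ if the fibre over $(x,H^\pm(x))$ is an
  elliptic-elliptic point with weights $m_1,m_2$, and $e^\pm=0$
  otherwise.
\end{theo}
\begin{proof}
  This is~\eqref{equ:polygon} and~\eqref{equ:rho}.
\end{proof}

\begin{coro}\label{coro:finite}
  The number $m_f$ is finite. If there are at least two focus-focus
  points and $J$ attains its minimum (or maximum) at a single point,
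  then $M$ is compact.
\end{coro}
\begin{proof}
  The function $\rho'$ is non-increasing. It is bounded below: if $J$ is
  bounded above, $\rho$ has a last linear piece, and if not, $\rho\geq0$
  forces $\rho'\geq0$. Likewise $\rho'$ is bounded above.
  By~\eqref{equ:rho}, $\sum k_i\leq\sum e_p<\infty$.

  Suppose the minimum $x_0$ of $J$ is attained at a single point, with
  weights $m_1,m_2\geq1$. For small $t$ the set $\{J\leq x_0+t\}$ is an
  ellipsoid of $\lambda$-volume $t^2/(2m_1m_2)$, so $\rho'(x_0+0)\leq1$.
  If $J$ were unbounded, two focus-focus points would make $\rho'\leq-1$
  for large $x$, which is impossible. So $J$ is bounded and $M$ is
  compact. For a maximum, replace $J$ by $-J$.
\end{proof}

\section{An example}

Consider the coupled spin and oscillator
of~\cite[Section~6.2]{san-polytope}. On $S^2\times\RM^2$, with
coordinates $(X,Y,Z;u,v)$, it is given by $J=Z+(u^2+v^2)/2$ and
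$H=uX+vY$. The minimum $J=-1$ has weights $(1,1)$, and $P$ consists of
one focus-focus point, over $(1,0)$. Hence $\rho(x)=\min(x+1,2)$. The
edges at the minimum have integer slopes, because the weights are $1$,
so we may take $\beta=0$ on $[-1,1]$. Formula~\eqref{equ:polygon} gives
the two polygons
\[
\{0\leq y\leq\min(x+1,2)\}\quad(\epsilon=+1),\qquad
\{(x-1)_+\leq y\leq x+1\}\quad(\epsilon=-1).
\]
The symplectic involution $(u,v)\mapsto(-u,-v)$ preserves $J$ and
changes the sign of $H$. So $A(1,0)=\rho(1)/2$, and in both polygons the
node sits at $(1,1)$.

\section{Final remarks}

The focus-focus hypothesis entered only through point 3 of
lemma~\ref{lemm:fixed}: the weights are $1$ and $-1$, and the point is
not an extremum of $H$ on its level set of $J$. This is enough for the
continuity of $f$ at the nodes, which is all that
theorem~\ref{theo:polygon} asserts there. The finer behaviour of $f$ at
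a node carries further symplectic invariants, and for these the analysis
of~\cite{san-semi-global} is still needed.

\begin{thebibliography}{99}

\bibitem{ahp} J.~Alonso, S.~Hohloch and J.~Palmer. The twisting index in
  semitoric systems. arXiv:2309.16614.

\bibitem{atiyah} M.~F. Atiyah. Convexity and commuting Hamiltonians.
  \emph{Bull. London Math. Soc.}, 14:1--15, 1982.

\bibitem{duistermaat} J.~J. Duistermaat. On global action-angle
  coordinates. \emph{Comm. Pure Appl. Math.}, 33:687--706, 1980.

\bibitem{duist-heckman} J.~J. Duistermaat and G.~J. Heckman. On the
  variation in the cohomology of the symplectic form of the reduced
  phase space. \emph{Invent. Math.}, 69:259--268, 1982.

\bibitem{eliasson} L.~H. Eliasson. Normal forms for Hamiltonian systems
  with Poisson commuting integrals -- elliptic case. \emph{Comment.
    Math. Helv.}, 65:4--35, 1990.

\bibitem{gls} V.~Guillemin, E.~Lerman and S.~Sternberg.
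  \emph{Symplectic fibrations and multiplicity diagrams}. Cambridge
  University Press, 1996.

\bibitem{guillemin-sternberg} V.~Guillemin and S.~Sternberg. Convexity
  properties of the moment mapping. \emph{Invent. Math.}, 67:491--513,
  1982.

\bibitem{hsss} S.~Hohloch, S.~Sabatini, D.~Sepe and M.~Symington.
  Faithful semitoric systems. \emph{SIGMA}, 14:084, 2018.

\bibitem{karshon} Y.~Karshon. Periodic Hamiltonian flows on four
  dimensional manifolds. \emph{Mem. Amer. Math. Soc.}, 141(672), 1999.

\bibitem{lmtw} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward.
  Non-abelian convexity by symplectic cuts. \emph{Topology},
  37:245--259, 1998.

\bibitem{mbe} N.~Martynchuk, H.~W. Broer and K.~Efstathiou. Hamiltonian
  monodromy and Morse theory. arXiv:1901.00705.

\bibitem{miranda-zung} E.~Miranda and Nguyen Tien Zung. Equivariant
  normal form for nondegenerate singular orbits of integrable
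  Hamiltonian systems. \emph{Ann. Sci. \'Ecole Norm. Sup.},
  37:819--839, 2004.

\bibitem{prv-fibres} \'A.~Pelayo, T.~S. Ratiu and S.~\VN. Fiber
  connectivity and bifurcation diagrams of almost toric integrable
  systems. \emph{J. Symplectic Geom.}, 13:343--386, 2015.

\bibitem{prv-affine} \'A.~Pelayo, T.~S. Ratiu and S.~\VN. The affine
  invariant of proper semitoric integrable systems.
  \emph{Nonlinearity}, 30:3993--4028, 2017. arXiv:1307.7516.

\bibitem{pelayo-san} \'A.~Pelayo and S.~\VN. Semitoric integrable
  systems on symplectic 4-manifolds. \emph{Invent. Math.},
  177:571--597, 2009.

\bibitem{sepe-tolman} D.~Sepe and S.~Tolman. Connectedness of fibers
  beyond semitoric systems I: the non-degenerate case. arXiv:2402.05814.

\bibitem{sepe-san} D.~Sepe and S.~\VN. Integrable systems, symmetries,
  and quantization. \emph{Lett. Math. Phys.}, 108:499--571, 2018.

\bibitem{san-semi-global} S.~\VN. On semi-global invariants for
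  focus-focus singularities. \emph{Topology}, 42:365--380, 2003.

\bibitem{san-polytope} S.~\VN. Moment polytopes for symplectic manifolds
  with monodromy. \emph{Adv. Math.}, 208:909--934, 2007.
  arXiv:math/0504165.

\bibitem{zung-focus} Nguyen Tien Zung. A note on focus-focus
  singularities. \emph{Differential Geom. Appl.}, 7:123--130, 1997.

\bibitem{zung-another} Nguyen Tien Zung. Another note on focus-focus
  singularities. \emph{Lett. Math. Phys.}, 60:87--99, 2002.

\end{thebibliography}

\end{document}
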